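# A Bilinear Equation for the Real Topological String on Local P²

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the two real topological string partition functions of local $\mathbb P^2$, as given by the real topological vertex, are tied to the closed string partition function by a single bilinear equation. The equation is exact in the string coupling and in the Kähler parameter, and it has a unique solution. It determines every real amplitude from closed string amplitudes and theta functions, with no holomorphic ambiguity. It also yields the boundary condition that was missing from the direct integration of the B-model: at the orbifold point, the amplitudes are governed by a Schrödinger equation with a regular potential and a simple turning point.

## 1 Introduction and Overview

The closed topological string on local $\mathbb P^2$ is completely solved. The topological vertex [1] computes it degree by degree. The holomorphic anomaly equations, with boundary conditions at the orbifold and conifold points, compute it genus by genus [2], and each step of that procedure is now a theorem [3, 4, 5].

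The real topological string, with an O-plane and a D-brane on the real locus [6], is less well understood. Krefl and Walcher [7] expressed its partition function through a real topological vertex, which was extended in [8]. They also integrated the extended holomorphic anomaly equation up to worldsheet order $\chi=9$, and observed a gap at the conifold. The gap leaves about $\chi/2$ constants undetermined at order $\chi$. They found no structure at the orbifold point to fix these, and fitted them to low-degree invariants. They singled out complete integrability of the real B-model as the main open question. Later work, such as [9], still proceeds by direct integration, and we know of no all-order solution in the literature. We give one here.

We first fix notation. Let $\lambda$ be the string coupling, $q=e^\lambda$, and $[n]=q^{n/2}-q^{-n/2}$. Let $Q=e^t$ be the exponentiated Kähler parameter, $X=Q^{1/2}$, and $\partial=d/dt$. The closed partition function, without constant maps, is

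$$Z=e^F,\qquad F=\sum_{g\ge0}\lambda^{2g-2}F_g=-\frac{3Q}{[1]^2}+O(Q^2).$$

The two values of the discrete Wilson line give two real partition functions,

$$Z_\pm=\exp\tfrac12\big(F+G(\pm X)\big).\tag{1.1}$$

Here $G$ is the open and unoriented free energy, called $\mathcal G'$ in [7]. Throughout, $Z_\pm$ is *defined* by the real vertex formula of [7], recalled in (2.2). We neither use nor prove its agreement with localization.

Put $\omega_n=(-1)^{n(n-1)/2}$. Our main result is the following.

**Theorem 1.** *To all orders in $Q$, and exactly in $q$,*

$$\boxed{\ \sum_{n\in\mathbb Z}(-1)^{n(n-1)/2}\,Q^{n^2/6}\,Z_+(Qq^{n})\,Z_-(Qq^{-n})=Z(Q)\ }\tag{1.2}$$

*where $Q\to Qq^n$ means $X\to Xq^{n/2}$. Moreover, $Z_+$ is the only series $1+O(X)$ that solves (1.2) with $Z_-(X)=Z_+(-X)$.*

The terms with $3\nmid n$ carry powers of $Q$ in $\frac16+\frac12\mathbb Z$, so they cancel among themselves. Thus (1.2) contains two equations, one for each parity of the degree.

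Equation (1.2) resembles the blowup equations of Nakajima and Yoshioka [10], whose versions for refined topological strings are studied in [11, 12, 13]. The closest earlier result is due to Bershtein and Shchechkin [14]. They use blowup equations to write the self-dual $SU(2)$ Nekrasov function as a bilinear sum of functions at $\epsilon_2=-2\epsilon_1$, a background that was related to the real topological string in [15]. However, (1.2) is not the self-dual case of the refined blowup equation of local $\mathbb P^2$. The factors in that equation are series in integer powers of $Q$, and have no disk sector. Our proof does not use blowups.

In section 2 we rewrite $Z_\pm$ and $Z$ as sums of minors of one matrix of Hankel type. In section 3 we derive (1.2) from two identities between rational functions. In section 4 we turn to the B-model. Theorem 2 determines every amplitude, exactly in $t$, and Theorem 3 gives the boundary condition at the orbifold point. Appendix A compares (1.2) with the tables of [7].

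## 2 The real topological vertex

### 2.1 The partition functions

We follow [16] for symmetric functions. For a partition $\mu$, let

$$\kappa_\mu=\sum_i\mu_i(\mu_i-2i+1),\qquad \mathrm{ev}(\mu)=\mu_2+\mu_4+\cdots.$$

Let $q^\rho=(q^{-1/2},q^{-3/2},\dots)$ and $W_{\nu\mu}=s_\nu(q^\rho)s_\mu(q^{\nu+\rho})$. The vertex formulas are

$$Z=\sum_{\nu,\nu',\mu}(-Q)^{|\nu|+|\nu'|+|\mu|}\,q^{(\kappa_\nu+\kappa_{\nu'}+\kappa_\mu)/2}\,W_{\nu\mu}W_{\nu'\mu}W_{\nu\nu'},\tag{2.1}$$

$$Z_\pm=\sum_{\nu,\mu}(-Q)^{|\nu|}(\pm X)^{|\mu|}(-1)^{\mathrm{ev}(\mu)}\,q^{\kappa_\nu+\kappa_\mu/4}\,W_{\nu\mu}\sum_\eta s_{\nu^t/\eta}(q^\rho).\tag{2.2}$$

Formula (2.1) is proved to compute the closed Gromov–Witten invariants in [17]. Formula (2.2) is that of [7, §3.2], with $R_1=\nu^t$ and $R_3=\mu^t$. We have used $C_{0RR'}=q^{\kappa_{R'}/2}W_{RR'^t}$, which follows from the three-leg vertex given there.

All coefficients are rational functions of $q^{1/2}$. It therefore suffices to prove (1.2) for real $q>1$, where the specializations converge.

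The two-leg vertex has the standard expansion [18]

$$W_{\nu\nu'}=q^{(\kappa_\nu+\kappa_{\nu'})/2}\sum_\eta s_{\nu^t/\eta}(q^\rho)\,s_{\nu'^t/\eta}(q^\rho).$$

Hence both partition functions are built from the single array

$$H_{\eta\mu}=\sum_\nu(-1)^{|\nu|}X^{2|\nu|+|\mu|}\,q^{\kappa_\nu+\kappa_\mu/4}\,s_{\nu^t/\eta^t}(q^\rho)\,W_{\nu\mu}.$$

Namely,

$$Z=\sum_{\eta,\mu}(-1)^{|\mu|}H_{\eta\mu}^2,\qquad Z_\pm=\sum_{\eta,\mu}(\pm1)^{|\mu|}(-1)^{\mathrm{ev}(\mu)}H_{\eta\mu}.\tag{2.3}$$

### 2.2 Hankel form

The $H_{\eta\mu}$ are limits of minors of a matrix whose $(n,m)$ entry depends only on $2n+m$. This is a finite-rank version of the shift symmetry of Nakatsu and Takasaki [19].

Let $x$ be a formal variable, and let $e_j$ be the elementary symmetric functions. Put

$$a_k=x^kq^{k^2/4},\qquad b_k=\sum_{j\ge0}(-1)^je_j(q^\rho)\,a_{k+2j}.$$

For a partition with at most $N$ rows, write $\tilde\mu_i=\mu_i+N-i$. For $\ell\in\{0,2\}$, define $h^{\ell}_{\eta\mu}=\det(b_{\ell+2\tilde\eta_i+\tilde\mu_j})_{i,j\le N}$ and

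$$P_N^\pm[\ell]=\sum_{\eta,\mu}(\pm1)^{|\mu|}(-1)^{|\eta|+\mathrm{ev}(\mu)}h^\ell_{\eta\mu},\qquad D_N=\sum_{\eta,\mu}(-1)^{|\mu|}(h^0_{\eta\mu})^2 .$$

We set $P_0^\pm=1$, and $P_N^\pm=0$ for $N<0$. The normalization will be

$$\mathcal N_N[\ell]=\prod_{j=0}^{N-1}a_{3j+\ell}\,\gamma_j,\qquad \gamma_j=\prod_{r=1}^j(1-q^{-r}).$$

**Lemma 1.** *Put $x=Xq^{3/4-(3N+\ell)/2}$. As $N\to\infty$, coefficientwise in $X$, we have $P_N^\pm[\ell]/\mathcal N_N[\ell]\to Z_\pm$. For $\ell=0$ we also have $D_N/\mathcal N_N[0]^2\to Z$.*

*Proof.* Since $a_{k+\ell}(x)=a_\ell(x)\,a_k(xq^{\ell/2})$, it is enough to treat $\ell=0$. We have

$$a_{2n+m}=x^{2n+m}q^{n^2}q^{nm}q^{m^2/4}.$$

For $\nu=\mu=\emptyset$, Vandermonde's formula gives $\det(a_{2\tilde\nu_i+\tilde\mu_j})=\mathcal N_N[0]$.

Let $W^{(N)}$ be $W$ with both Schur functions restricted to their first $N$ variables. The bialternant formula gives

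$$\frac{\det(q^{\tilde\nu_i\tilde\mu_j})}{\det(q^{(N-i)(N-j)})}=q^{(N-\frac12)(|\nu|+|\mu|)}\,W^{(N)}_{\nu\mu}.$$

Also $\sum\tilde\nu_i^2-\sum(N-i)^2=\kappa_\nu+(2N-1)|\nu|$. Therefore

$$\det(a_{2\tilde\nu_i+\tilde\mu_j})=\mathcal N_N[0]\,X^{2|\nu|+|\mu|}\,q^{\kappa_\nu+\kappa_\mu/4}\,W^{(N)}_{\nu\mu}.$$

By the Cauchy–Binet and dual Jacobi–Trudi formulas,

$$h^0_{\eta\mu}=\sum_\nu(-1)^{|\nu|-|\eta|}s_{\nu^t/\eta^t}(q^\rho)\,\det(a_{2\tilde\nu_i+\tilde\mu_j}).$$

Finitely many partitions contribute to each power of $X$, and $W^{(N)}\to W$. So $h^0_{\eta\mu}/\mathcal N_N[0]\to(-1)^{|\eta|}H_{\eta\mu}$, and (2.3) completes the proof. ∎

### 2.3 Summing over partitions

Define a linear functional by $L(y^k)=b_k$. Since $b_k=O(x^k)$, it extends to power series in $y$. With $\Delta(y)=\prod_{i<j}(y_i-y_j)$, Andréief's identity reads

$$h^\ell_{\eta\mu}=\frac1{N!}\,L^{\otimes N}\Big[\prod_i y_i^\ell\;\Delta(y^2)\,\Delta(y)\,s_\eta(y^2)\,s_\mu(y)\Big].$$

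We use Littlewood's identity [16, I.5, Ex. 7],

$$\sum_\mu w^{|\mu|-2\,\mathrm{ev}(\mu)}s_\mu(x)=\prod_i(1-wx_i)^{-1}\prod_{i<j}(1-x_ix_j)^{-1}.$$

For the sum over $\eta$ take $(w,x)=(1,-y^2)$. For the sum over $\mu$ take $(w,x)=(-\mathrm i,\pm\mathrm iy)$. Introduce

$$f_{ij}=\frac{y_i-y_j}{1+y_iy_j},\qquad U_{ij}=\frac{y_i^2-y_j^2}{1-y_i^2y_j^2},\qquad V_{ij}=f_{ij}U_{ij}=V_{ji}.$$

For a set $S$ of indices, let $f_S$, $U_S$, $V_S$ be the products over $i<j$ in $S$. Then

$$P_N^\pm[\ell]=\frac1{N!}\,L^{\otimes N}\Big[\prod_i\frac{y_i^\ell(1\pm y_i)}{1-y_i^4}\;V_{\{1,\dots,N\}}\Big].\tag{2.4}$$

In the same way, Cauchy's identity gives

$$D_N=\frac1{(2N)!}\,L^{\otimes 2N}\Big[\sum_{|S|=N}C_{S,T}\Big],\qquad C_{S,T}=\frac{\Delta_S(y^2)\Delta_S(y)\Delta_T(y^2)\Delta_T(y)}{\prod_{i\in S,\,j\in T}(1-y_i^2y_j^2)(1+y_iy_j)}.\tag{2.5}$$

Here and in the next section, $T$ is the complement of $S$ in $\{1,\dots,2N\}$.

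## 3 The bilinear equation

For functions $\alpha,\beta$ of one variable $y$, put

$$\{\alpha,\beta\}_c=\sum_{|S|=N+c}\ \prod_{i\in S}\alpha(y_i)\prod_{j\in T}\beta(y_j)\;V_SV_T,\qquad \{\alpha,\beta\}=\sum_c\{\alpha,\beta\}_c .$$

We will prove two identities between rational functions of $y_1,\dots,y_{2N}$:

$$\sum_c\omega_{-c}\,\{1+y,\,1-y\}_c=\prod_{i=1}^{2N}(1-y_i^4)\sum_{|S|=N}C_{S,T},\tag{3.1}$$

$$\sum_c\omega_{c}\,\{y^2(1+y),\,1-y\}_c=\sum_c\omega_{-c}\,\{y^2(1-y),\,1+y\}_c .\tag{3.2}$$

### 3.1 Proof of the first identity

We work in the exterior algebra on generators $\psi_i,\psi_i'$. For a skew matrix $K$, write $K(\psi)=\sum_{i<j}K_{ij}\psi_i\psi_j$. Let $\psi_S$ be the product over $S$ in increasing order. Put

$$\xi=\sum_i\psi_i,\qquad \zeta=\sum_i y_i\psi_i,$$

and define $\xi',\zeta'$ likewise.

Schur's Pfaffian identity [20] states that, for $K_{ij}=(x_i-x_j)/(1-x_ix_j)$,

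$$\sum_S\Big(\prod_{i<j\in S}K_{ij}\Big)\psi_S=(1+\xi)\,e^{K(\psi)} .$$

The odd case follows from the even one by setting a variable to 1. Taking $x=y^2$ and $x=\mathrm iy$ gives

$$\sum_SU_S\psi_S=(1+\xi)e^{U(\psi)},\qquad \sum_Sf_S\psi_S=e^{f(\psi)}+\xi\, e^{-f(\psi)}.\tag{3.3}$$

Let $\Gamma_{ij}=(y_i^2-y_j^2)/(1+y_iy_j)$. The rescaling $\psi_i\to(1\pm y_i)\psi_i$ sends $\xi$ to $\xi\pm\zeta$, and sends $f(\psi)$ to $\zeta\xi\pm\Gamma(\psi)$. Consider

$$B_1=(1+\mathrm i\xi\xi')\,e^{U(\psi)+U(\psi')},$$

$$B_2=\big[(1+\zeta\xi)(1-\zeta'\xi')+\mathrm i(\xi+\zeta)(\xi'-\zeta')\big]\,e^{\Gamma(\psi)+\Gamma(\psi')}.$$

Define $(B_1,B_2)$ as the sum, over $S$, of the products of their coefficients of $\psi_S\psi'_T$. We evaluate this pairing in two ways.

**First evaluation.** By (3.3), the coefficient in $B_1$ is $U_SU_T$ for $|S|$ even, and $\mathrm iU_SU_T$ for $|S|$ odd. The coefficient in $B_2$ is $\prod_S(1+y_i)\prod_T(1-y_j)\,f_Sf_T$, multiplied by $(-1)^{|T|/2}$ for $|S|$ even, and by $\mathrm i(-1)^{(|S|-1)/2}$ for $|S|$ odd. For $|S|=N+c$, the product of the phases equals $\omega_{-N}\omega_{-c}$ in both cases. So $(B_1,B_2)$ is $\omega_{-N}$ times the left side of (3.1).

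**Second evaluation.** The monomials that contain each index once span $(\mathbb C^2)^{\otimes2N}$. Our pairing is the tensor power of the bilinear form on $\mathbb C^2$ in which $\psi,\psi'$ are orthonormal. Pass to the isotropic basis

$$\phi_i=(\psi_i+\mathrm i\psi'_i)/\sqrt2,\qquad \bar\phi_i=(\psi_i-\mathrm i\psi_i')/\sqrt2,$$

in which $\phi$ pairs only with $\bar\phi$. For skew $K$,

$$K(\psi)+K(\psi')=\sum_{i,j}K_{ij}\phi_i\bar\phi_j=\sum_{i,j}K_{ij}\bar\phi_i\phi_j.$$

Also

$$\mathrm i\xi\xi'=-\sum_{i,j}\phi_i\bar\phi_j=\sum_{i,j}\bar\phi_i\phi_j,\qquad \mathrm i\zeta\zeta'=\sum_{i,j}y_iy_j\bar\phi_i\phi_j.$$

It follows that $B_1=\exp\sum K^{(1)}_{ij}\phi_i\bar\phi_j$, with

$$K^{(1)}_{ij}=U_{ij}-1=-\frac{(1-y_i^2)(1+y_j^2)}{1-y_i^2y_j^2}.$$

The square bracket in $B_2$ equals

$$e^{\mathrm i(\xi\xi'-\zeta\zeta')}+(\zeta+\mathrm i\zeta')(\xi+\mathrm i\xi').$$

The second term contributes only monomials with two more $\phi$'s than $\bar\phi$'s, and these pair to zero with $B_1$. We may therefore replace $B_2$ by $\exp\sum K^{(2)}_{ij}\bar\phi_i\phi_j$, with

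$$K^{(2)}_{ij}=\Gamma_{ij}+1-y_iy_j=\frac{(1+y_i^2)(1-y_j^2)}{1+y_iy_j}.$$

Thus

$$(B_1,B_2)=\sum_{|S|=N}\det K^{(1)}_{S,T}\,\det K^{(2)}_{S,T}.$$

Both factors are Cauchy determinants. Their product is

$$(-1)^N(-1)^{N(N-1)/2}\prod_i(1-y_i^4)\;C_{S,T}.$$

The sign is $\omega_{-N}$, which proves (3.1).

### 3.2 Proof of the second identity

Put $\alpha=1+y$ and $\beta=\mathrm iy^2(1-y)$. Let

$$U_w(y)=\frac{w-y^2}{1-wy^2},\qquad f_w(y)=\frac{w-y}{1+wy}.$$

For generic $y_i$, consider the rational one-forms

$$\Omega_1=\{\alpha U_w,\ \beta/U_w\}\,\frac{dw}{w(1-w^2)},\qquad \Omega_2=\{\alpha/f_w,\ \beta f_w\}\,\frac{\mathrm i(1-w)\,dw}{(1+w)(1+w^2)}.$$

Both are regular at infinity and have only simple poles. We first show that their residues agree at the poles that depend on the $y_j$.

Fix $j$ and a splitting $S'\sqcup T'$ of the other $2N-1$ indices. We omit the common factor $\prod_{S'}\alpha\prod_{T'}\beta\;V_{S'}V_{T'}$.

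- The pole of $\Omega_1$ at $w=y_j^2$ comes from $j\in T$. The pole of $\Omega_2$ at $w=y_j$ comes from $j\in S$. Both residues equal
$$\mathrm i(1-y_j)\prod_{k\in S'}U_{jk}\prod_{k\in T'}f_{jk}.$$
- The pole of $\Omega_1$ at $w=y_j^{-2}$ comes from $j\in S$. The pole of $\Omega_2$ at $w=-1/y_j$ comes from $j\in T$. Both residues equal
$$y_j^2(1+y_j)\prod_{k\in S'}f_{jk}\prod_{k\in T'}U_{jk}.$$
Here we use $U_{1/w}=1/U_w$, $f_{-1/w}=-1/f_w$, and the fact that $2N-1$ is odd.

By the residue theorem, the remaining residues of $\Omega_1$ and $\Omega_2$ have equal sums. Write

$$Y_c=\{y^2(1+y),1-y\}_c,\qquad Y_c'=\{y^2(1-y),1+y\}_c.$$

The form $\Omega_1$ has residue $\sum_c\mathrm i^{N-c}Y_c$ at $w=0$, and residue $-\frac12\sum_c\mathrm i^{N+c}Y'_c$ at each of $w=\pm1$.

For $\Omega_2$, note that $f_{-1}=-(1+y)/(1-y)$ and $f_{\pm\mathrm i}=\pm\mathrm i$. Its residue is $\mathrm i\sum_c\mathrm i^{N+c}Y_c$ at $w=-1$, and $-\frac{\mathrm i}2\sum_c\mathrm i^{N-c}Y_c'$ at each of $w=\pm\mathrm i$. Therefore

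$$\sum_c(\mathrm i^{-c}-\mathrm i^{1+c})\,Y_c=\sum_c(\mathrm i^{c}-\mathrm i^{1-c})\,Y'_c .$$

Since $\mathrm i^c-\mathrm i^{1-c}=(1-\mathrm i)\,\omega_{-c}$, this is (3.2).

### 3.3 The large $N$ limit

Divide (3.1) and (3.2) by $(2N)!\prod_i(1-y_i^4)$ and apply $L^{\otimes2N}$. By (2.4) and (2.5),

$$\sum_c\omega_{-c}\,P^+_{N+c}[0]\,P^-_{N-c}[0]=D_N,\tag{3.4}$$

$$\sum_c\Big(\omega_c\,P^+_{N+c}[2]\,P^-_{N-c}[0]-\omega_{-c}\,P^-_{N+c}[2]\,P^+_{N-c}[0]\Big)=0 .\tag{3.5}$$

Take $\ell=0$ for (3.4) and $\ell=2$ for (3.5), and set $x=Xq^{-(6N-3+\ell)/4}$. Whenever $k+k'=6N-3+\ell$, we have $a_k/a_{k'}=X^{k-k'}$. Pairing factors in this way gives

$$\frac{\mathcal N_{N+c}[\ell]\;\mathcal N_{N-c}[0]}{\mathcal N_N[\ell]\;\mathcal N_N[0]}=X^{3c^2+\ell c}\,(1+o(1)).$$

The last factor is a ratio of $\gamma_j$'s, and does not depend on $X$. So only finitely many $c$ contribute at each order in $X$.

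Divide each equation by $\mathcal N_N[\ell]\,\mathcal N_N[0]$ and apply Lemma 1. The two factors in each term tend to real partition functions at $Qq^{\pm(3c+\ell/2)}$. We obtain

$$\sum_c\omega_{-c}\,X^{3c^2}Z_+(Qq^{3c})Z_-(Qq^{-3c})=Z(Q),$$

$$\sum_cX^{3c^2+2c}\Big(\omega_c\,Z_+(Qq^{3c+1})Z_-(Qq^{-3c-1})-\omega_{-c}\,Z_+(Qq^{-3c-1})Z_-(Qq^{3c+1})\Big)=0 .$$

Now $\omega_{3c}=\omega_{-c}$, $\omega_{3c+1}=\omega_c$ and $\omega_{-3c-1}=-\omega_{-c}$. Adding $Q^{1/6}$ times the second equation to the first gives (1.2). Uniqueness is proved in section 4.1.

## 4 The B-model

We now solve (1.2), first degree by degree and then order by order in $\lambda$. We then continue the solution to the orbifold point.

### 4.1 Solving the bilinear equation

Write $G=\sum_{d\ge1}G^{[d]}X^d$, and put

$$E_n=\tfrac12\big(F(Qq^n)+F(Qq^{-n})\big)-F(Q)+\tfrac12\sum_d\big(q^{nd/2}+(-1)^dq^{-nd/2}\big)G^{[d]}X^d .$$

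After division by $Z$, equation (1.2) becomes

$$\sum_{3\mid n}\omega_nX^{n^2/3}e^{E_n}=1,\qquad \sum_{3\nmid n}\omega_nX^{(n^2-1)/3}e^{E_n}=0 .\tag{4.1}$$

For even $d$, the coefficient of $X^d$ in the first sum is $G^{[d]}$ plus terms that involve only $F$ and lower $G^{[d']}$. For odd $d$, the coefficient of $X^d$ in the second sum is $[d]\,G^{[d]}$ plus such terms. So (4.1) determines $G$, which completes the proof of Theorem 1.

The same induction gives the perturbative expansion. The part of $E_n$ that comes from $F$ is a power series in $\lambda^2$. Suppose the coefficients of all the $E_n$ below degree $d$ are power series in $\lambda^2$. Then so is $G^{[d]}$ for even $d$, and so is $[d]\,G^{[d]}$ for odd $d$. Hence so is the degree $d$ coefficient of every $E_n$. We conclude that

$$G(t,\lambda)=\sum_{\chi\ge-1}\lambda^\chi G_\chi(t),$$

where $G_\chi$ contains only degrees $d\equiv\chi \bmod 2$. This is the selection rule that tadpole cancellation imposes in [6, 7]. In particular, $X\to-X$ acts on $G$ as $\lambda\to-\lambda$.

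Set

$$u=\frac t3+\partial^2F_0,\qquad v=\partial G_{-1}.$$

Taylor expansion gives

$$\frac{n^2t}6+E_n=\frac{n^2u}2+nv+G_0+\sum_{k\ge1}\lambda^{2k}E^{(k)}(n),$$

$$E^{(k)}(n)=\sum_{j=1}^{k+1}\frac{n^{2j}}{(2j)!}\,\partial^{2j}F_{k+1-j}+\sum_{j=0}^{2k+1}\frac{n^j}{j!}\,\partial^jG_{2k-j}.$$

Define polynomials $r_k(n)$ by

$$\exp\sum_{k\ge1}\lambda^{2k}E^{(k)}(n)=1+\sum_{k\ge1}\lambda^{2k}\big(G_{2k}+n\,\partial G_{2k-1}+r_k(n)\big).$$

Then $r_k$ involves only closed amplitudes and the $G_\chi$ with $\chi\le2k-2$. For example,

$$r_1(n)=\frac{n^2}2\,\partial^2(F_1+G_0)+\frac{n^3}6\,\partial^2v+\frac{n^4}{24}\,\partial^4F_0 .$$

Finally, for a polynomial $\varphi(n)$, define the theta series

$$\langle\varphi\rangle_0=\sum_{3\mid n}\omega_n\,\varphi(n)\,e^{n^2u/2+nv},\qquad \langle\varphi\rangle_1=\sum_{3\nmid n}\omega_n\,\varphi(n)\,e^{n^2u/2+nv}.$$

**Theorem 2.** *The function $v$ is the unique solution of $\langle1\rangle_1=0$ with $v=O(X)$. The other amplitudes are given by $G_0=-\log\langle1\rangle_0$ and, for all $k\ge1$,*

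$$\partial G_{2k-1}=-\frac{\langle r_k\rangle_1}{\langle n\rangle_1},\qquad G_{2k}=-\frac{\langle r_k+n\,\partial G_{2k-1}\rangle_0}{\langle1\rangle_0}.\tag{4.2}$$

*There are no free constants. Each $G_\chi$ converges near $X=0$.*

*Proof.* At order $\lambda^0$, (4.1) says that $\langle1\rangle_1=0$ and $e^{G_0}\langle1\rangle_0=1$.

The series $F_g$ converge near $Q=0$ [4]. So $Q^{-1/6}\langle1\rangle_1=2\sinh v+O(X)$ is holomorphic near $X=v=0$. The implicit function theorem gives the existence, uniqueness and convergence of $v$. It also follows that $Q^{-1/6}\langle n\rangle_1$ and $\langle1\rangle_0$ are invertible.

At order $\lambda^{2k}$, the polynomial $G_{2k}+n\,\partial G_{2k-1}+r_k$ is annihilated by both brackets. Since $\langle1\rangle_1=0$, this gives (4.2). There is no integration constant in $G_{2k-1}$, because it is odd in $X$. Convergence follows by induction. ∎

Theorem 2 solves the real B-model to all orders. It uses no boundary condition and no real enumerative data.

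### 4.2 The mirror curve

To continue the amplitudes we need some facts about the closed string. Put

$$\mathfrak q=e^{2\pi\mathrm i\tau}=-e^{3u},\qquad (\mathfrak q)_\infty=\prod_{j\ge1}(1-\mathfrak q^j),\qquad \mathsf a(\mathfrak q)=\sum_{m,n\in\mathbb Z}\mathfrak q^{m^2+mn+n^2}.$$

Coates and Iritani [4] prove that every $F_g$ extends to a holomorphic function of $\tau$ on the upper half-plane. Genus zero mirror symmetry [4, 21] gives

$$\frac{dt}{du}=3\,\frac{(\mathfrak q)_\infty^9}{(\mathfrak q^3)_\infty^3},\qquad z=\frac{\mathfrak q\,(\mathfrak q^3)_\infty^9}{(\mathfrak q)_\infty^3\,\mathsf a(\mathfrak q)^3}=-Q-6Q^2-\cdots,$$

where $z$ is the complex structure coordinate of [7]. In particular, $t$ is a local coordinate everywhere on the half-plane.

The zeros of $\mathsf a$ are simple, and they are the orbifold points $z=\infty$. Moving along real $u$ from $-\infty$, the first one is $u_o=-\pi/(3\sqrt3)$. Let $t_o$ be the corresponding value of $t$.

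Write $v=p-\frac32u$ and $n=m+\frac32$. Then $\langle1\rangle_r=e^{3p/2-9u/8}\,\Theta_r$ for $r=0,1$, where

$$\Theta_r(u,p)=\sum_{m\in M_r}\omega_{m+3/2}\;e^{m^2u/2+mp}.$$

Here $M_0=\frac32+3\mathbb Z$, and $M_1$ consists of the other half-integers. Since $\omega_{3-n}=-\omega_n$, both functions are odd in $p$. Both satisfy $2\partial_u\Theta_r=\partial_p^2\Theta_r$.

Jacobi's series for $(w)_\infty^3$ has the dissection [22]

$$(w)_\infty^3=\sum_{j\ge0}(-1)^j(2j+1)w^{j(j+1)/2}=\mathsf a(w^3)\,(w^3)_\infty-3w\,(w^9)_\infty^3 .$$

At $w=-e^u$ it gives

$$\partial_p\Theta_0(u,0)=-3e^{9u/8}(\mathfrak q^3)_\infty^3,\qquad \partial_p\Theta_1(u,0)=-e^{u/8}\,\mathsf a(\mathfrak q)\,(\mathfrak q)_\infty .\tag{4.3}$$

**Lemma 2.** *Every $G_\chi$ continues analytically along any path in the upper half-plane that avoids the zeros of $\mathsf a$. Along real $u$, we have $p\to0$ as $u\to u_o$.*

*Proof.* For $j$ modulo 3, let $\theta_j=\sum_{n\equiv j}\omega_ne^{n^2u/2+nv}$. Since $\omega_n=e^{\mathrm i\pi n(n-1)/2}$, these are the level three theta functions for the lattice $\Lambda=2\pi\mathrm i\,\mathbb Z+(3u+\mathrm i\pi)\mathbb Z$. They embed $\mathbb C/\Lambda$ as a Hesse cubic

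$$\theta_0^3+\theta_1^3+\theta_2^3=\mathsf k\,\theta_0\theta_1\theta_2.$$

Differentiating at $p=0$ gives $\mathsf k=-3\,\partial_p\Theta_1/\partial_p\Theta_0$. By (4.3), $\mathsf k^3=1/z$.

The equation $\langle1\rangle_1=0$ is the line $\theta_1+\theta_2=0$. It meets the cubic where $\theta_0(\theta_0^2+\mathsf k\theta_1^2)=0$. For $\mathsf k\ne0$ there are three distinct solutions: the flex $p=0$, and a pair $\pm p$ at which $\theta_0\ne0$. For $\mathsf k=0$ all three coincide.

Our solution has $\langle1\rangle_0\neq0$, so it belongs to the pair. It is therefore a simple zero, and continues analytically as long as $\mathsf k\neq0$. Neither denominator in (4.2) vanishes along the way. This proves the first claim.

For real $u<u_o$, the solution $p$ is real. For very negative $u$ it is close to $3u/2$. It cannot reach $0$ before $u_o$. It cannot reach $3u$ either, because $6u\in\Lambda$ and the pair would then coincide. So $3u<p<0$. At $u_o$ it tends to a real point of $\Lambda$, that is, to a multiple of $6u_o$. That multiple must be $0$. ∎

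### 4.3 Fixing the holomorphic ambiguities

The amplitudes are singular at the orbifold point, but the singularity has a rigid structure. Restore the classical term by setting $\hat F=F+t^3/(18\lambda^2)$, and define

$$\log\Psi_\pm=\tfrac12\Big(\hat F\big(t\pm\tfrac32\lambda\big)-\hat F(t)+G\big(t\pm\tfrac32\lambda,\pm\lambda\big)\Big).$$

Thus $\Psi_\pm$ is $Z_\pm(t\pm\frac32\lambda)/\sqrt{Z(t)}$, with classical terms included. Define three series in $\lambda^2$ by

$$\mathcal P=\frac\lambda2\,\partial\log\frac{\Psi_+}{\Psi_-}=\frac p2+O(\lambda^2),$$

$$e^{2\mathcal R}=\mathcal P\,\Psi_+\Psi_-,\qquad \mathcal U=\mathcal P^2+\lambda^2\,\mathcal P^{1/2}\,\partial^2\mathcal P^{-1/2}.\tag{4.4}$$

By construction, $y_\pm=e^{-\mathcal R}\Psi_\pm$ are WKB solutions of

$$\lambda^2\partial^2y=\mathcal U\,y,$$

with Wronskian $y_-\partial y_+-y_+\partial y_-=2/\lambda$. Write $\mathcal P_k,\mathcal R_k,\mathcal U_k$ for the coefficients of $\lambda^{2k}$.

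**Theorem 3.** *All $\mathcal U_k$ and $\mathcal R_k$ are holomorphic at $t=t_o$, and $\mathcal U_0$ has a simple zero there.*

*Proof.* Put $J_m=\frac12\big(\hat F(t+m\lambda)+\hat F(t-m\lambda)\big)-\hat F(t)$. It is even in $m$ and in $\lambda$, with coefficients holomorphic at $t_o$. For $n=m+\frac32$,

$$\frac{n^2t}6+E_n=J_m+\log\Psi_+(t+m\lambda)+\log\Psi_-(t-m\lambda).$$

The sign $\omega_{m+3/2}$ is odd in $m$, and both sets $M_r$ are symmetric. So (4.1) involves $y_\pm$ only through

$$I_m=\tfrac12\big(y_+(t+m\lambda)\,y_-(t-m\lambda)-y_+(t-m\lambda)\,y_-(t+m\lambda)\big).$$

Explicitly, it reads

$$\sum_{m\in M_r}\omega_{m+3/2}\;e^{J_m+\mathcal R(t+m\lambda)+\mathcal R(t-m\lambda)}\,I_m=\delta_{r,0}.\tag{4.5}$$

By the Wronskian relation, $I_m=\iota(m)$, where $\iota$ solves

$$\iota''(s)=\mathcal U(t+\lambda s)\,\iota(s),\qquad \iota(-m)=0,\quad \iota'(-m)=1 .$$

We solve this in powers of $\lambda$ by variation of constants. The leading term of $I_m$ is

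$$I_m^{(0)}=\frac{\sinh(2m\sqrt{\mathcal U_0})}{\sqrt{\mathcal U_0}},$$

which is entire in $\mathcal U_0$. Only even powers of $\lambda$ occur, because $\lambda\to-\lambda$ exchanges $y_+$ and $y_-$.

The coefficient of $\lambda^{2k}$ is $\mathcal U_k\,\partial I_m^{(0)}/\partial\mathcal U_0$, plus a polynomial in $\mathcal U_0,\dots,\mathcal U_{k-1}$ and their derivatives. The coefficients of this polynomial are entire in $\mathcal U_0$ and grow at most exponentially in $m$. Since $\operatorname{Re}u<0$, the sums (4.5) converge locally uniformly at each order.

Let $\Phi_r(u,\mathcal U_0)=\Theta_r(u,2\sqrt{\mathcal U_0})/\sqrt{\mathcal U_0}$, which is entire in $\mathcal U_0$. By (4.3) and the heat equation, at $(u_o,0)$ we have

$$\Phi_0\ne0,\qquad \Phi_1=0,\qquad \partial_{\mathcal U_0}\Phi_1=\tfrac43\,\partial_u\Phi_1\ne0 .$$

At order $\lambda^0$, (4.5) says that $\Phi_1=0$ and $e^{2\mathcal R_0}\Phi_0=1$. By Lemma 2, $\mathcal U_0=p^2/4\to0$ as $u\to u_o$. The implicit function theorem shows that $\mathcal U_0$ is holomorphic, with

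$$\mathcal U_0=-\tfrac34(u-u_o)+O\big((u-u_o)^2\big).$$

Hence $\mathcal R_0$ is holomorphic too.

At order $\lambda^{2k}$, (4.5) expresses the two quantities

$$\mathcal U_k\,\partial_{\mathcal U_0}\Phi_1\qquad\text{and}\qquad \mathcal U_k\,\partial_{\mathcal U_0}\Phi_0+2\mathcal R_k\,\Phi_0$$

through lower coefficients and their derivatives. These expressions are holomorphic at $t_o$ by induction. The system is triangular with nonvanishing diagonal, so $\mathcal U_k$ and $\mathcal R_k$ are holomorphic. ∎

Theorem 3 gives the exact leading singularity of every amplitude. Let $\mathcal T=\frac12\int_{t_o}^tp\,dt$. Up to closed string periods this is the disk amplitude $\frac12G_{-1}$, and it vanishes like $(t_o-t)^{3/2}$.

The formal solution $\varsigma^{-1/6}\exp\big(\varsigma+\sum_{\chi\ge1} c_\chi\varsigma^{-\chi}\big)$ of the Airy equation, in the action variable $\varsigma$, has coefficients determined by

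$$2h=\frac5{36\varsigma^2}+h^2-h',\qquad h=\sum_{\chi\ge1}\chi\,c_\chi\,\varsigma^{-\chi-1}.$$

So $c_1=\frac5{72}$, $c_2=\frac5{144}$, and all $c_\chi$ are positive.

**Corollary 1.** *For every $\chi\ge1$, as $t\to t_o$,*

$$G_\chi=2c_\chi\,\mathcal T^{-\chi}\Big(1+O\big(|t-t_o|^{1/2}\big)\Big).$$

*Proof.* Solve the second equation of (4.4) recursively for $\mathcal P$. By Theorem 3, $\mathcal P_k$ is $(t_o-t)^{1/2-3k}$ times a holomorphic function, whose value at $t_o$ depends only on $\partial\mathcal U_0(t_o)$. Since $\mathcal R$ is regular, the leading singularities of $\log\Psi_+$ are those for a linear potential. They are given by the Airy series at $\varsigma=\mathcal T/\lambda$.

Up to terms holomorphic at $t_o$, we have $G(t,\lambda)=2\log\Psi_+(t-\frac32\lambda)$. At order $\lambda^\chi$, a term with $j$ derivatives from the shift is $O(|t-t_o|^{-3\chi/2+j/2})$. It is subleading for $j\ge1$. ∎

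Since $z\sim(t-t_o)^{-3}$, the amplitude $G_\chi$ grows exactly like $z^{\chi/2}$. This is the growth allowed by the ansatz of [7] for the holomorphic ambiguity,

$$\mathfrak h(z)=\sum_{i=0}^{3e/2}\mathfrak h_i\,\frac{z^{i+\delta}}{(1-27z)^{e}},\qquad e=2\lfloor\chi/2\rfloor,\quad \delta=\tfrac12(\chi\bmod2).\tag{4.6}$$

The next statement shows that Theorem 3 supplies the conditions that were missing there.

**Corollary 2.** *Let $\chi\geq1$. Keep the lower amplitudes fixed and replace $G_\chi$ by $G_\chi+\mathfrak h$. Require that $\mathcal U_{(\chi+1)/2}$, for odd $\chi$, or $\mathcal R_{\chi/2}$, for even $\chi$, stays holomorphic at $t_o$. Then the top $\lceil\chi/2\rceil$ coefficients $\mathfrak h_i$ vanish. If also the polar part at the conifold and the constant term at large volume are unchanged, then $\mathfrak h=0$.*

*Proof.* For even $\chi$, $\mathcal R_{\chi/2}$ changes by $\mathfrak h/2$. So $\mathfrak h$ is bounded at $t_o$.

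For odd $\chi$, $\mathcal U_{(\chi+1)/2}$ changes by $p\,\partial\mathfrak h/2$. So $\partial\mathfrak h=O(|t-t_o|^{-1/2})$, and again $\mathfrak h$ is bounded.

Boundedness at $z=\infty$ forces $\mathfrak h_i=0$ for $i+\delta>e$, which is $\lceil\chi/2\rceil$ conditions. If there is no pole at $z=1/27$, then $\mathfrak h$ is $z^\delta$ times a polynomial. Being bounded, it is constant, and it vanishes at $z=0$. ∎

## 5 Conclusion

We have shown that the real topological string on local $\mathbb P^2$ is determined by the closed one through the single equation (1.2). It gives an ambiguity-free recursion for all amplitudes, which answers the integrability question of [7]. It also identifies the structure at the orbifold point. The individual amplitudes are singular there, but the potential $\mathcal U$ and the normalization $\mathcal R$ are regular.

Some points lie outside this paper. We have not proved the conifold gap, or the extended holomorphic anomaly equation itself. Corollary 2 takes the polar part at the conifold as input, whereas Theorems 1–3 do not need it. Our results also concern the total amplitudes, and not the separate contributions of each worldsheet topology.

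Identities (3.4) and (3.5) hold for an arbitrary sequence $b_k$ for which the sums make sense. This suggests that similar equations exist for other toric geometries with a reflection symmetry. For compact Calabi–Yau manifolds, it would be interesting to test the regularity of $\mathcal U$ and $\mathcal R$ at points where a domain wall becomes tensionless.

## Appendix A. Real Gopakumar–Vafa invariants in low degree

The first steps of (4.1) can be done by hand. Let $\varepsilon_n^{[d]}$ be the coefficient of $X^d$ in $e^{E_n}$. Since $E_{-n}(X)=E_n(-X)$, the equations through degree six are

$$\varepsilon_1^{[1]}=1,\qquad \varepsilon_1^{[3]}=\varepsilon_2^{[2]},\qquad \varepsilon_1^{[5]}=\varepsilon_2^{[4]}-1,$$

$$\varepsilon_0^{[2]}=0,\qquad \varepsilon_0^{[4]}=2\varepsilon_3^{[1]},\qquad \varepsilon_0^{[6]}=2\varepsilon_3^{[3]}.$$

The only input needed is

$$F=-\frac{3Q}{[1]^2}+\Big(\frac6{[1]^2}-\frac3{2[2]^2}\Big)Q^2+O(Q^3).$$

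The solution is as follows.

| $d$ | $\frac12G^{[d]}$ |
|---|---|
| 1 | $1/[1]$ |
| 2 | $0$ |
| 3 | $-1/[1]+1/(3[3])$ |
| 4 | $3+[1]^2$ |
| 5 | $5/[1]+10[1]+6[1]^3+[1]^5+1/(5[5])$ |
| 6 | $-44-63[1]^2-37[1]^4-10[1]^6-[1]^8$ |

The terms $1/(3[3])$ and $1/(5[5])$ are the multiple covers of degree one. The coefficients of $[1]^\chi$ in the remaining terms agree with the invariants $N'^{(\chi)}_d$ tabulated in [7], for all $\chi$ and $d\le6$.
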